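\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Fp{{\mathbb F_p}}
\def\Br{\mathrm{Br}}
\def\Der{\mathrm{Der}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\gl{\mathfrak{gl}}
\def\rH{\mathrm H}
\def\HH{\mathrm{HH}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\res{\mathrm{res}}

\title{On the Brauer homomorphism and the solvability of $\HH^1(B)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Linckelmann and Wang for the
solvability of the Lie algebra $\HH^1(B)$, where $B$ is a $p$-block with an
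abelian defect group on which the inertial quotient acts freely. The proof uses
no stable equivalences. It rests on the observation that truncating derivations
to the centraliser of an element of order $p$ respects the Lie bracket on $\HH^1$.
\end{abstract}

\maketitle

\section{Introduction}

One would like to read off the structure of the Lie algebra $\HH^1(B)$ of a block
$B$ from the $p$-local structure of $B$. Linckelmann and Wang \cite{LW25} achieved
this for the question of solvability, in the case where a defect group is abelian
and the inertial quotient acts freely on its non-trivial elements. This note gives
a direct proof of their theorem.

Throughout, $k$ is a field of prime characteristic $p$. If a finite $p'$-group $E$
acts on a non-trivial finite $p$-group $P$, then the Frattini quotient $P/\Phi(P)$
is a semisimple $\Fp E$-module. We write $m(P,E)$ for the largest multiplicity of
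a simple summand of this module, so that $m(P,E)=1$ means that $P/\Phi(P)$ is
multiplicity free. The following is \cite[Theorem 1.1]{LW25}, with the case $p=2$
made precise.

\begin{Theorem} \label{main-thm}
Let $G$ be a finite group such that $k$ is a splitting field for all subgroups of
$G$. Let $B$ be a block of $kG$ with an abelian defect group $P\neq 1$ and an
inertial quotient $E\neq 1$ which acts freely on $P\setminus\{1\}$.
The Lie algebra $\HH^1(B)$ is solvable if and only if $m(P,E)=1$ or $m(P,E)=p=2$.
\end{Theorem}

The proof in \cite{LW25} invokes Puig's stable equivalence of Morita type between
$B$ and $k(P\rtimes E)$, and then the theorem of K\"onig, Liu and Zhou
\cite[Theorem 10.7]{KLZ} that such an equivalence preserves the Lie algebra
$\HH^1$. Next it identifies $\HH^1(k(P\rtimes E))$ with the Lie algebra
$\Der(kP)^E$ of $E$-stable derivations on $kP$, and finally it analyses
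$\Der(kP)^E$. Puig's equivalence (\cite[6.8]{Pu91}, \cite[Theorem 10.5.1]{LiII}) is
the deep step: it is obtained by gluing the endopermutation modules which occur in
the source algebras of the nilpotent blocks of centralisers. The sequel
\cite{LW26} extends the criterion to blocks with a normal defect group, and it
reaches the blocks of Theorem \ref{main-thm} through the same equivalence.

We replace the first three steps by one explicit map, which deletes from a
derivation all terms outside a centraliser.

\begin{Theorem} \label{brauer-thm}
Suppose that $k$ is algebraically closed. Let $G$ be a finite group and $B$ a block
of $kG$ with an abelian defect group $P$ and inertial quotient $E$.
\begin{itemize}
\item[{\rm (i)}] There is a surjective Lie algebra homomorphism
$\HH^1(B)\to\Der(kP)^E$.
\item[{\rm (ii)}] If $E$ acts freely on $P\setminus\{1\}$, then this homomorphism
is an isomorphism.
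\end{itemize}
\end{Theorem}

Both theorems are proved in Section \ref{proof-section}. The work is done by the
three lemmas of Section \ref{brauer-section}, which use only the Leibniz rule,
Shapiro's lemma and the Mackey formula. From block theory we need Brauer pairs and
the classical fact that a block with abelian defect group $P$ and trivial inertial
quotient is a matrix algebra over $kP$. This fact is also one of the inputs of
Puig's equivalence. Source algebras, endopermutation modules and invariance
theorems for the bracket play no part in the argument, and no result of
\cite{LW25} is assumed.

The existence of an isomorphism as in (ii) is known from \cite{LW25}, and Section
\ref{stable-section} is a condensed form of the analysis of $\Der(kP)^E$ given
there. Brauer maps on Hochschild cohomology were used by Pakianathan and
Witherspoon \cite{PW} to study varieties, and outer derivations on blocks are
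constructed from the defect group by Antrobus, Briggs and Rubio y Degrassi in
\cite{ABR}. The closest precursor of (i) is in \cite[Section 3]{LW26}, where the
action of $\HH^1(B)$ on $Z(B)$ yields a homomorphism to $\Der((kP)^E)$. We let
$\HH^1(B)$ act instead on the centre of a block of a centraliser, which is all of
$kP$. To our knowledge, Lemma \ref{lie-lemma}, which makes this possible, and
statement (i) for arbitrary $E$ are new.

\section{Background material}

Let $A$ be a finite-dimensional $k$-algebra. The Lie algebra $\HH^1(A)$ is the
quotient of $\Der(A)$ by the inner derivations $[c,-]$. Derivations preserve $Z(A)$
and inner derivations vanish on it, so $\xi(z)\in Z(A)$ is defined for
$\xi\in\HH^1(A)$ and $z\in Z(A)$. Multiplication by a central idempotent $e$
projects the Lie algebra $\HH^1(A)$ onto its direct factor $\HH^1(Ae)$. If $A$ is a
matrix algebra over a commutative algebra, then restriction is an isomorphism
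\begin{equation} \label{matrix-eq}
\HH^1(A)\cong\Der(Z(A)),
\end{equation}
since derivations on $Z(A)$ extend to $A$ entrywise and $Z(A)$-linear derivations
on $A$ are inner.

A finite group $G$ acts on $kG$ by conjugation. We identify $\HH^1(kG)$ with
$\rH^1(G;kG)$ by sending a derivation $f$ to the $1$-cocycle $x\mapsto f(x)x^{-1}$.
We write $\res$ and $\tr$ for restriction and transfer in group cohomology
\cite[Chapter III]{Brown}, and $\Tr$ for the relative trace. For a $p$-subgroup $Q$
of $G$, let
$$\pi_Q : kG\to kC_G(Q)$$
be the linear map which fixes the elements of $C_G(Q)$ and sends all other elements
of $G$ to zero. This is a homomorphism of $kC_G(Q)$-bimodules. Its restriction to
$(kG)^Q$ is the Brauer homomorphism $\Br_Q$, which is multiplicative.

For the rest of this section $k$ is algebraically closed and $B=kGb$ is a block
with an abelian defect group $P$. Fix a maximal $B$-Brauer pair $(P,e_P)$. The
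inertial quotient $E=N_G(P,e_P)/C_G(P)$ is a $p'$-group of automorphisms of $P$.
For $Q\leq P$ let $e_Q$ be the unique block idempotent of $kC_G(Q)$ with
$(Q,e_Q)\leq(P,e_P)$, and set $B_Q=kC_G(Q)e_Q$. We quote two textbook results.

\begin{Proposition}[{\cite{AB}; see \cite[Sections 6.3, 8.5]{LiII}}] \label{pairs-prop}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] Every $B$-Brauer pair is conjugate to some $(Q,e_Q)$ with
$Q\leq P$, and the maximal ones are conjugate to $(P,e_P)$. For $Q\leq R\leq P$ we
have $\Br_R(e_Q)e_R=e_R$.
\item[{\rm (ii)}] For $Q\leq P$, the pair $(P,e_P)$ is a maximal $B_Q$-Brauer pair.
Thus $B_Q$ has defect group $P$ and inertial quotient $C_E(Q)$.
\end{itemize}
\end{Proposition}

\begin{Theorem}[{\cite{BP}, \cite{Pu88}; see \cite[Section 8.11]{LiII}}] \label{nilpotent-thm}
If $E=1$, then $B$ is isomorphic to a matrix algebra over $kP$.
\end{Theorem}

The next lemma is well known. The surjectivity in it is due to Brou\'e
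(cf.\ \cite[Corollary 6.17.3]{LiII}).

\begin{Lemma} \label{centre-lemma}
Let $Q\leq P$ with $C_E(Q)=1$. Restriction is an isomorphism
$\HH^1(B_Q)\cong\Der(Z(B_Q))$, and the equation $\Br_P(z)e_P=\theta_Q(z)e_P$ defines
an algebra isomorphism $\theta_Q : Z(B_Q)\to kP$.
\end{Lemma}

\begin{proof}
By the two quoted results, $B_Q$ and $B_P$ are matrix algebras over $kP$. So
\eqref{matrix-eq} applies, and both centres have dimension $|P|$. Since $B_P$ is a
free $kP$-module, we get $Z(B_P)=kPe_P\cong kP$. It remains to show that every
$y\in Z(B_P)$ has the form $\Br_P(z)e_P$ with $z\in Z(B_Q)$. Set $H=C_G(Q)$ and
$C=C_G(P)$. As $B_P$ has defect group $P$, we have $y=\Tr_P^C(a)$ for some
$a\in B_P$. Take $z=e_Q\Tr_P^H(a)$. The standard formula
$\Br_P\circ\Tr_P^H=\Tr_P^{N_H(P)}\circ\Br_P$ gives
$\Br_P(z)e_P=\Tr_C^{N_H(P)}(y)e_P$. This equals $y$, because the stabiliser of
$e_P$ in $N_H(P)$ is $C$.
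\end{proof}

\section{The Brauer homomorphism and derivations on $kG$} \label{brauer-section}

Let $G$ be a finite group, $Q$ a $p$-subgroup, and $H=C_G(Q)$. If $f$ is a
derivation on $kG$, then $f_Q=\pi_Q\circ f|_{kH}$ is a derivation on $kH$, and
$[c,-]_Q=[\pi_Q(c),-]$. Thus $f\mapsto f_Q$ induces a linear map
$$\beta_Q : \HH^1(kG)\to\HH^1(kH).$$
In terms of group cohomology, $\beta_Q$ is $\res^G_H$ followed by the map induced
by $\pi_Q$. If $Q\leq R\leq H$ for a $p$-subgroup $R$, then $\beta_R$ is the
composition of $\beta_Q$ with the map $\beta_R$ for the group $H$. Since $G$ acts
trivially on $\HH^1(kG)$, we have
\begin{equation} \label{conj-eq}
{}^g\beta_Q(\xi)=\beta_{{}^gQ}(\xi)\qquad (g\in G,\ \xi\in\HH^1(kG)).
\end{equation}

\begin{Lemma} \label{lie-lemma}
Suppose that $Q$ is elementary abelian. Then $\beta_Q$ is a Lie algebra
homomorphism, and for $z\in Z(kG)$ and $\xi\in\HH^1(kG)$ we have
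$$\beta_Q(z\xi)=\Br_Q(z)\,\beta_Q(\xi),\qquad
\Br_Q(\xi(z))=\beta_Q(\xi)(\Br_Q(z)).$$
\end{Lemma}

\begin{proof}
By composing maps we may assume that $Q=\langle u\rangle$ has order $p$. Write
$\pi=\pi_Q$. The group $Q$ permutes $G\setminus H$ freely, so
$\rH^1(Q;k[G\setminus H])=0$. Hence every class in $\HH^1(kG)$ has a representative
$f$ with $f(u)\in kH$. Such an $f$ has two properties:
\begin{equation} \label{key-eq}
f(kH)\subseteq (kG)^Q,\qquad\text{and}\qquad
\pi(f(a))=f_Q(\pi(a))\ \text{ for all } a\in(kG)^Q.
\end{equation}
For the first, note that $f(u)=f_Q(u)$ lies in $Z(kH)$ because $u$ does. Applying
$f$ to $uh=hu$, where $h\in H$, therefore gives $uf(h)=f(h)u$.

The second is clear for $a\in kH$. For $g\in G\setminus H$ we have
$$f(ugu^{-1})=f(u)gu^{-1}+uf(g)u^{-1}+ugf(u^{-1}),$$
and the two outer terms lie in $k[G\setminus H]$. Thus
$\pi(f(ugu^{-1}))=\pi(f(g))$. So $\pi\circ f$ vanishes on the sum over any
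$Q$-orbit in $G\setminus H$, as this has $p$ terms. These sums and $H$ span
$(kG)^Q$, which proves \eqref{key-eq}.

If $f'$ is another such representative and $h\in H$, then \eqref{key-eq} gives
$\pi(f(f'(h)))=f_Q(f'_Q(h))$, whence $[f,f']_Q=[f_Q,f'_Q]$. Since $\pi$ is
multiplicative on $(kG)^Q$, we have $\pi(zf(h))=\Br_Q(z)f_Q(h)$, which is the first
formula. The second formula is \eqref{key-eq} with $a=z$.
\end{proof}

\begin{Lemma} \label{detect-lemma}
Let $\xi\in\HH^1(kG)$. If $\beta_Q(\xi)=0$ for all subgroups $Q$ of order $p$ in
$G$, then $\xi=0$.
\end{Lemma}

\begin{proof}
Let $f$ represent $\xi$. For $g\in G$ and $x\in C_G(g)$, let $\chi_g(x)$ be the
coefficient of $g$ in $f(x)x^{-1}$. By Shapiro's lemma, applied to the permutation
module $kG$, the homomorphisms $\chi_g : C_G(g)\to k$ determine $\xi$. If $x$ has
order prime to $p$, then $\chi_g(x)=0$. Otherwise choose $Q\leq\langle x\rangle$ of
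order $p$. Then $x,g\in C_G(Q)$ and $f_Q=[c,-]$ for some $c$. So $\chi_g(x)$ is the
coefficient of $g$ in $f_Q(x)x^{-1}=c-xcx^{-1}$, which is zero since $x$ commutes
with $g$.
\end{proof}

\begin{Lemma} \label{transfer-lemma}
Let $P$ be an abelian $p$-subgroup of $G$. Set $\Omega=\{x\in P\mid x^p=1\}$,
$H=C_G(\Omega)$ and $N=N_G(\Omega)$. For $\eta\in\rH^1(P;kH)\subseteq\rH^1(P;kG)$ we
have
$$\beta_\Omega(\tr_P^G(\eta))=\sum_{g\in[N/H]}{}^g(\tr_P^H(\eta)).$$
\end{Lemma}

\begin{proof}
By the Mackey formula, the left side is the sum over the double cosets $HgP$ of the
classes $\tr_R^H(\eta_g)$, where $R=H\cap{}^gP$ and $\eta_g\in\rH^1(R;kH)$ is the
image of $\res_R^{{}^gP}({}^g\eta)$ under $\pi_\Omega$. If $g\in N$, then $HgP=gH$,
and the term is ${}^g(\tr_P^H(\eta))$.

If $g\notin N$, then there is an element $u\in\Omega\setminus{}^g\Omega$. It has
order $p$, so it does not lie in ${}^gP$. As $u$ is central in $H$, it acts
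trivially on $kH$, and $\eta_g$ extends by inflation to a class $\eta'$ on the
subgroup $S=R\times\langle u\rangle$ of $H$. Thus $\tr_R^S(\eta_g)=p\eta'=0$, and
the term vanishes.
\end{proof}

\section{$E$-stable derivations on $kP$} \label{stable-section}

\begin{Proposition}[{cf.\ \cite[Theorem 1.2]{LW25}}] \label{stable-prop}
Let $E$ be a finite $p'$-group acting on a finite abelian $p$-group $P\neq 1$ with
$[P,E]=P$. Then $\Der(kP)^E$ is solvable if and only if $m(P,E)=1$ or
$m(P,E)=p=2$.
\end{Proposition}

\begin{proof}
Set $J=J(kP)$ and $V=P/\Phi(P)$. The map $x\mapsto x-1$ identifies the $kE$-module
$W=k\otimes_{\Fp}V$ with $J/J^2$. Since $P$ is abelian, the $1$-cocycles $P\to kP$
are the group homomorphisms, and so
\begin{equation} \label{hom-eq}
\Der(kP)^E=\Hom_{kE}(W,kP).
\end{equation}
As $[P,E]=P$, the module $W$ has no quotient isomorphic to $kP/J=k$, and the right
side equals $\Hom_{kE}(W,J)$. Thus every $E$-stable derivation $f$ has image in $J$
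and acts on $J/J^2$. Since $f(x-1)\equiv f(x)x^{-1}$ modulo $J^2$ for $x\in P$, the
resulting Lie algebra homomorphism $\Der(kP)^E\to\End_{kE}(W)$ is the natural map
$\Hom_{kE}(W,J)\to\Hom_{kE}(W,J/J^2)$. It is surjective by Maschke's theorem. Its
kernel is nilpotent, because it maps $J^n$ to $J^{n+1}$ for all $n\geq 0$.

Hence $\Der(kP)^E$ is solvable if and only if
$\End_{kE}(W)=k\otimes_{\Fp}\End_{\Fp E}(V)$ is solvable. By Schur's lemma,
$\End_{\Fp E}(V)\cong\prod_j\gl_{n_j}(\F_j)$, where the $n_j$ are the multiplicities
of the simple summands of $V$ and the $\F_j$ are finite fields. Finally, $\gl_n$ is
solvable in characteristic $p$ exactly when $n=1$ or $n=p=2$.
\end{proof}

\section{Proof of Theorem \ref{main-thm} and Theorem \ref{brauer-thm}}
\label{proof-section}

\begin{proof}[Proof of Theorem \ref{brauer-thm}]
Set $\Omega=\{x\in P\mid x^p=1\}$, $H=C_G(\Omega)$ and $e=e_\Omega$. As $E$ is a
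$p'$-group of automorphisms of the abelian group $P$, we have $C_E(\Omega)=1$
\cite[Theorem 5.2.4]{Gor}. The maximal $B_\Omega$-Brauer pairs are $H$-conjugate to
$(P,e_P)$, so the Frattini argument gives $N_G(\Omega,e)=HN_G(P,e_P)$. Hence
$N_G(\Omega,e)/H\cong E$. The isomorphisms of Lemma \ref{centre-lemma} commute with
the action of $N_G(P,e_P)$, and they identify $\HH^1(B_\Omega)^E$ with
$\Der(kP)^E$. By Lemma \ref{lie-lemma} and \eqref{conj-eq} we obtain a Lie algebra
homomorphism
$$\rho : \HH^1(B)\to\HH^1(B_\Omega)^E\cong\Der(kP)^E,\qquad
\rho(\xi)=e\,\beta_\Omega(\xi).$$

(i) Let $\zeta\in\HH^1(B_\Omega)^E$. Since $B_\Omega$ has defect group $P$, we have
$e=\Tr_P^H(a)$ for some $a\in(kH)^P$. Hence $\zeta=\tr_P^H(\eta)$, where
$\eta=a\cdot\res^H_P(\zeta)$. Using $e\,\Br_\Omega(b)=e$ and Lemmas \ref{lie-lemma}
and \ref{transfer-lemma}, we get
$$\rho(b\cdot\tr_P^G(\eta))=e\sum_{g\in[N_G(\Omega)/H]}{}^g\zeta
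=\sum_{g\in[N_G(\Omega,e)/H]}{}^g\zeta=|E|\,\zeta .$$
As $|E|$ is invertible in $k$, the map $\rho$ is surjective.

(ii) Let $\xi\in\HH^1(B)$ with $\rho(\xi)=0$. Let $Q\leq P$ have order $p$, and set
$\xi_Q=e_Q\beta_Q(\xi)\in\HH^1(B_Q)$. We apply Lemma \ref{lie-lemma} to the subgroup
$\Omega$ of $C_G(Q)$. Its first formula gives $e\,\beta_\Omega(\xi_Q)=\rho(\xi)=0$.
Its second formula then gives $e\,\Br_\Omega(\xi_Q(z))=0$ for all $z\in Z(B_Q)$.
Applying $\Br_P$ and multiplying by $e_P$ yields $\Br_P(\xi_Q(z))e_P=0$. Since $E$
acts freely, we have $C_E(Q)=1$. So Lemma \ref{centre-lemma} shows first that
$\xi_Q(z)=0$ for all $z\in Z(B_Q)$, and then that $\xi_Q=0$.

Now let $Q$ be any subgroup of order $p$ in $G$. By the above, Proposition
\ref{pairs-prop}~(i) and \eqref{conj-eq}, we have $e'\beta_Q(\xi)=0$ for every
$B$-Brauer pair $(Q,e')$. These idempotents $e'$ add up to $\Br_Q(b)$, so
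$\beta_Q(\xi)=\beta_Q(b\xi)=\Br_Q(b)\beta_Q(\xi)=0$. Lemma \ref{detect-lemma}
implies that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
As $k$ is a splitting field for the subgroups of $G$, passing to an algebraic
closure of $k$ changes neither the block idempotents nor $P$ and $E$. It does not
affect the solvability of $\HH^1(B)$ either. So we may assume that $k$ is
algebraically closed, and then $\HH^1(B)\cong\Der(kP)^E$ by Theorem
\ref{brauer-thm}. For $1\neq s\in E$ the endomorphism $x\mapsto({}^sx)x^{-1}$ of $P$
is injective, hence surjective. Thus $[P,E]=P$, and Proposition \ref{stable-prop}
completes the proof.
\end{proof}

\begin{Remark}
Theorem \ref{brauer-thm} (i) does not require a free action. Hence the `only if'
part of Theorem \ref{main-thm} holds for every block with an abelian defect group
$P\neq 1$ such that $[P,E]=P$. Moreover, the right side of \eqref{hom-eq} is
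non-zero for any abelian $P\neq 1$ and any $E$, since $W$ is a subquotient of the
semisimple $kE$-module $kP$. This recovers the theorem of Antrobus
\cite[Theorem 1.3]{An} that $\HH^1(B)\neq 0$ for every block with a non-trivial
abelian defect group.
\end{Remark}

\section{Examples}

In both examples $k$ is algebraically closed and $G=P\rtimes E$ with $E$ acting
faithfully, so that $kG$ is a block with defect group $P$ and inertial quotient $E$.

\begin{Example}
Let $p=2$, let $P=\F_4^{\,n}$ with $n\geq 1$, and let $E=\F_4^\times$ act by
scalars. Then $m(P,E)=n$, so $\HH^1(kG)$ is solvable exactly when $n\leq 2$. Thus
the exceptional case in Theorem \ref{main-thm} occurs.
\end{Example}

\begin{Example}
Let $p=3$ and $G=S_3\times S_3$. Then
$\HH^1(kG)\cong\bigoplus_g\Hom(C_G(g),k)$, with $g$ running over representatives of
the conjugacy classes, has dimension $6$. By \eqref{hom-eq}, the dimension of
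$\Der(kP)^E$ is $4$. So the hypothesis in Theorem \ref{brauer-thm} (ii) cannot be
omitted.
\end{Example}

\end{document}
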